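\documentclass[a4paper, 10pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{prob}{Problem}

\numberwithin{equation}{section}

\newcommand*{\case}[1]{\par\smallskip\textit{#1.}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\idealm}{\mathfrak{m}}
\newcommand{\idealn}{\mathfrak{n}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

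\title[Which rings separate the counterexamples]{Which rings separate the counterexamples\\ to the Modular Isomorphism Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
    Margolis and Sakurai showed that certain finite $2$-groups $G$ and $H$, which are counterexamples to the Modular Isomorphism Problem, are separated by their group algebras over $\mathbb{Z}/4\mathbb{Z}$.
    We determine all commutative rings $R$ with $RG \cong RH$, and we do the same for arbitrary direct products of such groups.
    As a consequence, we obtain non-isomorphic finite $2$-groups whose group algebras are isomorphic over every field.
\end{abstract}

\maketitle

\section{Introduction}

Whether a finite group can be recovered from its group algebra depends on the ring of coefficients.
Over the integers the question goes back to Higman~\cite{Higman40}, and Hertweck~\cite{Hertweck01} showed that the answer is negative in general.
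A finite $p$-group, however, is determined by its group algebra over the $p$-adic integers, by theorems of Roggenkamp--Scott~\cite{RoggenkampScott87} and Weiss~\cite{Weiss88}.
Fields retain less information.
In response to a question of Brauer~\cite[Problem~$2^*$]{Brauer63}, Dade~\cite{Dade71} constructed two groups that no field separates, but their order is not a prime power.
Passman~\cite{Passman65} had found $p$-groups that no field of characteristic different from~$p$ separates.
The case of $p$-groups in characteristic~$p$ is the Modular Isomorphism Problem, whose history is told in~\cite{Margolis22}.
Its first counterexamples are due to Garc\'{\i}a-Lucas--Margolis--del~R\'{\i}o~\cite{GarciaLucasMargolisDelRio22}.
They were extended in~\cite{BaginskiZabielski25, MargolisSakurai25}, and we consider the resulting family
\begin{align*}
    G_{n, m, \ell} &= \langle\, x, y, z \mid x^{2^n} = y^{2^m} = z^{2^\ell} = 1,\ [y, x] = z,\ [z, x] = [z, y] = z^{-2} \,\rangle, \\
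    H_{n, m, \ell} &= \langle\, a, b, c \mid a^{2^n} = c^{2^\ell} = 1,\ b^{2^m} = a^{2^m},\ [b, a] = c,\ [c, a] = [c, b] = c^{-2} \,\rangle,
\end{align*}
where $n > m > \ell \geq 2$.

Write $G$ and $H$ for such a pair and let $R$ be a commutative ring.
Margolis--Sakurai \cite[main theorem]{MargolisSakuraiLift} proved that $RG \cong RH$ if $R$ has characteristic~$2$, and that $RG \not\cong RH$ if $2 \in \idealm \setminus \idealm^2$ for some maximal ideal $\idealm$ of $R$, as happens for $\ZZ/4\ZZ$.
This leaves open the rings in which $2$ ramifies, such as their example $\ZZ[T]/(4, T^2 - 2)$.
It also leaves open the rings in which $2$ is a unit, where they showed that $\CC G \cong \CC H$ and $\QQ G \not\cong \QQ H$.
We settle the question for all commutative rings.

\begin{main}\label{main:A}
    Let $R$ be a commutative ring.
    Suppose $n > m > \ell \geq 2$ and let $G = G_{n, m, \ell}$ and $H = H_{n, m, \ell}$.
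    Then $RG \cong RH$ as $R$-algebras if and only if
    \begin{enumerate}
        \item[(a)] $2R = 4R$, and
        \item[(b)] $-1$ is a $2^{n - 1}$-th power in $R[T]/(T^2 + 1)$.
    \end{enumerate}
    For every $r \geq 1$ and every finite $2$-group $P$, the same conditions are necessary and sufficient for $R[G^r \times P] \cong R[H^r \times P]$.
\end{main}

Here $G^r$ is the $r$-th direct power.
Condition~(a) says that $R$ has no quotient of characteristic~$4$, so ramification never helps to lift the modular isomorphism.
Condition~(b) holds trivially in characteristic~$2$.

It is condition~(b) that allows some fields to separate $G$ from $H$.
Margolis--Sakurai end their paper by asking whether there are non-isomorphic finite $p$-groups that no field separates (see also \cite[Problem~8.3]{Margolis22}).
It turns out that the obstructions responsible for~(b) can cancel in a direct product of groups with different parameters.
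This answers their question for $p = 2$.

\begin{main}\label{main:B}
    Let $R$ be a commutative ring.
    Suppose $n_1 > n_2 > n_3 > \ell \geq 2$ and let
    \begin{align*}
        X &= G_{n_1, n_2, \ell} \times G_{n_2, n_3, \ell} \times H_{n_1, n_3, \ell}, \\
        Y &= H_{n_1, n_2, \ell} \times H_{n_2, n_3, \ell} \times G_{n_1, n_3, \ell}.
    \end{align*}
    Then $RX \cong RY$ as $R$-algebras if and only if $2R = 4R$.
    In particular, $X$ and $Y$ are non-isomorphic finite $2$-groups with $FX \cong FY$ for every field $F$.
\end{main}

The smallest groups in Theorem~\ref{main:B} have order $2^{30}$.
Both theorems are special cases of Theorem~\ref{thm:products}, which treats arbitrary direct products.

The isomorphism in characteristic~$2$ is that of~\cite{MargolisSakurai25}, and we use it as it stands.
To obtain~(a), we replace the group base approximation of~\cite{MargolisSakuraiLift} by the action of a group on its derived subgroup.
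This action can be read off from the small group ring, a tool that goes back to Whitcomb~\cite{Whitcomb68} (see also~\cite{Sandling89}).
To obtain~(b), we count irreducible characters according to their degrees and fields of values.
The general results needed for this are collected in Section~\ref{sec:Preliminaries}, and the theorems are proved in Section~\ref{sec:Proof}.
In Section~\ref{sec:Special} we make the criterion explicit for local rings and finite fields, and we solve the isomorphism problem over rings of characteristic~$4$ for a class of groups containing $G$ and $H$.

\section{Preliminaries}\label{sec:Preliminaries}

For a group $\Gamma$, the symbols $\Gamma'$, $\Gamma''$, $\gamma_3(\Gamma)$ and $\Phi(\Gamma)$ stand for the first and second derived subgroups, the third term of the lower central series and the Frattini subgroup.
Our conventions are $[g, h] = g^{-1}h^{-1}gh$ for group elements and $[A, B] = AB - BA$ for elements of an algebra, which are written in capitals.
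The set of irreducible complex characters of $\Gamma$ is $\Irr(\Gamma)$, and $K(\chi)$ is the field generated over $K$ by the values of $\chi$.

Homomorphisms of algebras over a commutative ring $S$ are $S$-linear and unital.
We write $\varepsilon$ for the augmentation map of $S\Gamma$ and $\Delta(S\Gamma)$ for its kernel.
A homomorphism $\psi\colon S\Gamma \to S\Lambda$ is \emph{normalized} if $\varepsilon\psi = \varepsilon$.
Two standard facts will be used without comment.
An isomorphism $\psi$ can be replaced by the normalized isomorphism $g \mapsto \varepsilon(\psi(g))^{-1}\psi(g)$.
If there is a ring homomorphism $R \to S$, then $R\Gamma \cong R\Lambda$ implies $S\Gamma \cong S\Lambda$.

We begin with the module that will detect characteristic~$4$.
Let $I(S\Gamma)$ be the ideal of $S\Gamma$ generated by all Lie commutators, so that $I(S\Gamma) = \Delta(S\Gamma')S\Gamma$, and consider the left $S\Gamma$-module
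\begin{equation*}
    V(S\Gamma) = I(S\Gamma)/I(S\Gamma)\Delta(S\Gamma).
\end{equation*}
A normalized homomorphism $\psi\colon S\Gamma \to S\Lambda$ respects both ideals in this definition.
So it induces, functorially, an $S$-linear map $\psi_*\colon V(S\Gamma) \to V(S\Lambda)$ with
\begin{equation}\label{eq:semilinear}
    \psi_*(Av) = \psi(A)\psi_*(v) \qquad (A \in S\Gamma,\ v \in V(S\Gamma)).
\end{equation}
The following description is classical for $\ZZ$ and $\FF_p$, and the usual proof works for all coefficients.

\begin{lem}\label{lem:module}
    Let $S$ be a commutative ring and $\Gamma$ a finite group.
    Let $h \in \Gamma$ act on $\Gamma'/\Gamma''$ through $g \mapsto hgh^{-1}$.
    Then $s \otimes g\Gamma'' \mapsto s(g - 1)$ induces an isomorphism of left $S\Gamma$-modules
    \begin{equation*}
        S \otimes_\ZZ \Gamma'/\Gamma'' \cong V(S\Gamma).
    \end{equation*}
\end{lem}
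\begin{proof}
    As $S\Gamma$ is a free left $S\Gamma'$-module, multiplication gives an isomorphism of right $S\Gamma$-modules $\Delta(S\Gamma') \otimes_{S\Gamma'} S\Gamma \cong I(S\Gamma)$.
    Tensoring with the trivial module $S$ yields
    \begin{equation*}
        V(S\Gamma) \cong \Delta(S\Gamma') \otimes_{S\Gamma'} S \cong \Delta(S\Gamma')/\Delta(S\Gamma')^2 \cong S \otimes_\ZZ \Gamma'/\Gamma'',
    \end{equation*}
    and the class of $g - 1$ corresponds to $1 \otimes g\Gamma''$.
    Finally, $h(g - 1) = (hgh^{-1} - 1)h$ is congruent to $hgh^{-1} - 1$ modulo $I(S\Gamma)\Delta(S\Gamma)$.
\end{proof}

Next we need to cancel direct factors.
Sakurai~\cite{Sakurai26} proved that split local algebras over a field have unique tensor factorizations.
Our local rings need not contain a field, so we prove a statement of this kind for the groups at hand.
Like his proof, the argument uses the inclusions and projections of the factors to produce a surjection and then compares dimensions.

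\begin{prop}\label{prop:cancel}
    Let $S$ be a commutative local ring whose residue field has characteristic $p > 0$.
    Let $P$ be a finite group and let $\Gamma_1, \dotsc, \Gamma_r, \Lambda_1, \dotsc, \Lambda_r$ be two-generated non-abelian finite $p$-groups.
    If
    \begin{equation*}
        S[P \times \Gamma_1 \times \dotsb \times \Gamma_r] \cong S[P \times \Lambda_1 \times \dotsb \times \Lambda_r],
    \end{equation*}
    then, after reordering, $S\Gamma_j \cong S\Lambda_j$ for all $j$.
\end{prop}
\begin{proof}
    Let $\idealn$ be the maximal ideal of $S$ and $F = S/\idealn$.
    For a finite group $E$, Lemma~\ref{lem:module} gives
    \begin{equation*}
        W(E) \coloneqq V(SE)/(\idealn + \Delta(SE))V(SE) \cong F \otimes_\ZZ E'/\gamma_3(E),
    \end{equation*}
    naturally with respect to group homomorphisms.
    Each normalized homomorphism $\psi\colon S\Gamma \to SE$ induces an $F$-linear map $\psi_*\colon W(\Gamma) \to W(E)$.
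    Let $W_\Gamma(E)$ be the sum of the images of all these maps and let $w(\Gamma, E)$ be its dimension.
    This integer depends only on the isomorphism types of the algebras $S\Gamma$ and $SE$.

    \case{Direct products}
    We have $W(E_1 \times E_2) = W(E_1) \oplus W(E_2)$, where the inclusions and projections are induced by those of the groups.
    By functoriality, these four maps respect the subspaces $W_\Gamma$.
    Hence
    \begin{equation*}
        w(\Gamma, E_1 \times E_2) = w(\Gamma, E_1) + w(\Gamma, E_2).
    \end{equation*}
    After subtracting $w(\Gamma, P)$, the assumption shows that for every finite group $\Gamma$
    \begin{equation}\label{eq:sum}
        \sum_j w(\Gamma, \Gamma_j) = \sum_j w(\Gamma, \Lambda_j).
    \end{equation}

    \case{Two-generated groups}
    Let $\Gamma = \langle g_1, g_2 \rangle$ and $\Lambda = \langle h_1, h_2 \rangle$ be non-abelian finite $p$-groups, and set $A_j = g_j - 1$ and $B_j = h_j - 1$.
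    The $p$-group $\Gamma'/\gamma_3(\Gamma)$ is non-trivial and generated by the image of $[g_1, g_2]$.
    So $W(\Gamma)$ is one-dimensional and spanned by the class of $[A_1, A_2] = g_2g_1([g_1, g_2] - 1)$.
    In particular, $w(\Gamma, \Gamma) = 1$.

    We claim that $S\Lambda$ is a quotient of $S\Gamma$ if $w(\Gamma, \Lambda) \neq 0$.
    Take a normalized homomorphism $\psi\colon S\Gamma \to S\Lambda$ that is non-zero on $W(\Gamma)$ and write
    \begin{equation*}
        \psi(A_j) \equiv \alpha_{j1}B_1 + \alpha_{j2}B_2 \mod \Delta(S\Lambda)^2 \qquad (\alpha_{j1}, \alpha_{j2} \in S).
    \end{equation*}
    The identity $[AB, C] = A[B, C] + [A, C]B$ shows that a Lie commutator with an entry in $\Delta(S\Lambda)^2$ vanishes in $W(\Lambda)$.
    Thus $\psi_*$ sends the class of $[A_1, A_2]$ to that of
    \begin{equation*}
        (\alpha_{11}\alpha_{22} - \alpha_{12}\alpha_{21})[B_1, B_2],
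    \end{equation*}
    and this determinant does not lie in $\idealn$.
    So the reduction $F\Gamma \to F\Lambda$ of $\psi$ maps $\Delta(F\Gamma)$ onto $\Delta(F\Lambda)/\Delta(F\Lambda)^2$.
    As $\Delta(F\Lambda)$ is nilpotent, the reduction is surjective, and so is $\psi$ by Nakayama's lemma.

    \case{Matching the factors}
    Equation~\eqref{eq:sum} remains true when we delete from its two sides a pair of groups with isomorphic group algebras.
    Delete such pairs for as long as possible, and suppose that some groups remain.
    By symmetry, we may assume that $\Gamma_1$ remains and has the least order among all remaining groups.
    Taking $\Gamma = \Gamma_1$ in~\eqref{eq:sum}, we find a remaining $\Lambda_j$ with $w(\Gamma_1, \Lambda_j) \neq 0$.
    So there is a surjection $S\Gamma_1 \to S\Lambda_j$.
    Since $|\Gamma_1| \leq |\Lambda_j|$, these free $S$-modules have the same rank and the surjection is an isomorphism, a contradiction.
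\end{proof}

The rest of this section concerns rings in which $2$ is a unit.
For $k \geq 1$ set
\begin{equation*}
    \zeta_k = \exp(2\pi\sqrt{-1}/2^k), \qquad K_k = \QQ(\zeta_k), \qquad \OO_k = \ZZ[1/2, \zeta_k].
\end{equation*}
Thus $K_1 = \QQ$, $\OO_1 = \ZZ[1/2]$ and $\OO_j \cong \OO_k[T]/(T^{2^{j - k}} - \zeta_k)$ for $j \geq k$.
For any commutative ring $R$, we write $R[i] = R[T]/(T^2 + 1)$, where $i$ is the class of $T$.
This is a free $R$-module of rank two, even if $-1$ is a square in $R$.

Let $S$ be a commutative ring in which $2$ is a unit.
We call $\xi \in S$ a \emph{primitive $2^k$-th root} if $\xi^{2^{k - 1}} = -1$, that is, if $\zeta_k \mapsto \xi$ defines a homomorphism $\OO_k \to S$.
The difference of two distinct powers of $\zeta_k$ divides $2^k$ and so is a unit in $\OO_k$.
Hence the factors in
\begin{equation*}
    T^{2^{k - 1}} + 1 = \prod_{0 < j < 2^k,\ j \text{ odd}} (T - \xi^j)
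\end{equation*}
are pairwise comaximal in $S[T]$.
Suppose that $S$ is \emph{connected}, meaning that it has exactly two idempotents.
Then the Chinese remainder theorem shows that every primitive $2^k$-th root in $S$ is an odd power of $\xi$.
We say that $S$ has \emph{height}~$k$ if it is connected and contains a primitive $2^k$-th root but no primitive $2^{k + 1}$-th root.

\begin{lem}\label{lem:roots}
    Let $R$ be a commutative ring in which $2$ is a unit and let $N \geq 2$.
    \begin{enumerate}
        \item If $R[i]$ contains a primitive $2^N$-th root, then for $2 \leq k \leq N$ the $R$-algebra $R \otimes_\ZZ \OO_k$ is a direct product of $2^{k - 2}$ copies of $R[i]$.
        \item If $R[i]$ contains no primitive $2^N$-th root and $R$ is noetherian, then $N \geq 3$ and there is a commutative $R$-algebra of height $N - 1$.
    \end{enumerate}
\end{lem}
\begin{proof}
    (1)
    Take a primitive $2^k$-th root $\xi \in R[i]$ and set $\omega = \xi^{2^{k - 2}}$.
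    As $\omega^2 = -1$, the element $e = (1 - i\omega)/2$ is an idempotent with $e\omega = ei$ and $(1 - e)\omega = -(1 - e)i$.
    Replacing $\xi$ by $e\xi + (1 - e)\xi^{-1}$, we may assume that $\xi^{2^{k - 2}} = i$.
    Then $T^{2^{k - 2}} - i$ is the image of $T^{2^{k - 2}} - \zeta_2 \in \OO_k[T]$ under $\zeta_k \mapsto \xi$, so it is a product of pairwise comaximal monic linear polynomials over $R[i]$.
    The assertion follows from $R \otimes_\ZZ \OO_k \cong R[i][T]/(T^{2^{k - 2}} - i)$.

    (2)
    The noetherian ring $R[i]$ is a finite direct product of connected rings, and one of them contains no primitive $2^N$-th root.
    It contains the image of $i$, so it has height $k$ for some $2 \leq k \leq N - 1$.
    It is therefore enough to show that a ring $S$ of height $k \geq 2$ has an extension of height $k + 1$.
    Take a primitive $2^k$-th root $\xi \in S$ and let
    \begin{equation*}
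        \tilde S = S[T]/(T^2 - \xi) = S \oplus St, \qquad t^2 = \xi.
    \end{equation*}

    Let $e \in \tilde S$ be an idempotent and write $2e - 1 = \alpha + \beta t$.
    Squaring gives $\alpha^2 + \beta^2\xi = 1$ and $\alpha\beta = 0$, so $\alpha^2$ is an idempotent of $S$.
    If $\alpha^2 = 0$, then $\xi$ is a square in $S$, which the height of $S$ forbids.
    Hence $\alpha^2 = 1$, $\beta = 0$ and $e \in S$.
    Thus $\tilde S$ is connected.

    The element $t$ is a primitive $2^{k + 1}$-th root.
    Suppose that $\eta \in \tilde S$ is a primitive $2^{k + 2}$-th root.
    Then $\eta^2 = t^j$ for some odd $j$.
    The norm from $\tilde S$ to $S$ is multiplicative and sends $t$ to $-\xi$, so the norm $\nu$ of $\eta$ satisfies $\nu^2 = (-\xi)^j$.
    As $k \geq 2$, we get $\nu^{2^k} = -1$, which again contradicts the height of $S$.
\end{proof}

The first half of the next proof is a well-known argument of Roquette~\cite{Roquette58}; see also~\cite{Ford87}.
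We include it in order to have the precise form needed here.

\begin{lem}\label{lem:components}
    Let $\Gamma$ be a finite $2$-group and $k \geq 1$.
    For $\chi \in \Irr(\Gamma)$, let $e_\chi$ be the corresponding primitive central idempotent of $K_k\Gamma$.
    Then
    \begin{equation*}
        \OO_k\Gamma = \prod_\chi \OO_k\Gamma e_\chi,
    \end{equation*}
    where $\chi$ runs over $\Irr(\Gamma)$ up to Galois conjugacy over $K_k$.
    If $\sqrt{-1} \in K_k(\chi)$, then $K_k(\chi) = K_j$ for some $j \geq \max(k, 2)$, and $\OO_k\Gamma e_\chi \cong \Mat_{\chi(1)}(\OO_j)$ as $\OO_k$-algebras.
\end{lem}
\begin{proof}
    We first show by induction on $|\Gamma|$ that every $\chi \in \Irr(\Gamma)$ is induced from a linear character with values in $K_2(\chi)$.
    We may assume that $\chi$ is faithful and non-linear.

    Suppose that $\Gamma$ has a non-cyclic abelian normal subgroup.
    Then it has a non-cyclic elementary abelian normal subgroup $E$.
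    Let $\theta$ be an irreducible constituent of the restriction of $\chi$ to $E$.
    Its inertia group is proper in $\Gamma$, since $\chi$ is faithful and $\theta$ is not.
    By the Clifford correspondence \cite[Theorem~6.11]{Isaacs76}, the inertia group has a unique irreducible character $\eta$ that lies over $\theta$ and induces $\chi$.
    As $\theta$ is rational-valued, uniqueness gives $\QQ(\eta) \subseteq \QQ(\chi)$, and the inductive hypothesis applies to $\eta$.

    Otherwise $\Gamma$ is dihedral, semidihedral or generalized quaternion \cite[Theorem~5.4.10]{Gorenstein80}.
    Then $\chi$ is induced from a faithful linear character $\lambda$ of a cyclic subgroup of index two, and the subgroup of order four of the latter is not central.
    A Galois automorphism fixing $\chi$ sends $\lambda$ to itself or to its other $\Gamma$-conjugate, and in the second case it moves $\sqrt{-1}$.
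    So $\lambda$ has values in $K_2(\chi)$, and the induction is complete.

    The idempotents $e_\chi$ lie in $\OO_k\Gamma$ because $|\Gamma|$ is a unit in $\OO_k$, which gives the decomposition.
    Suppose $\sqrt{-1} \in K_k(\chi)$.
    The extensions $K_t/K_2$ are cyclic of $2$-power degree, so their intermediate fields are the fields $K_j$, and $K_k(\chi) = K_j$ for some $j$.
    By the above, $\chi$ is afforded by monomial matrices over $\OO_j$.
    This representation gives a homomorphism $K_k\Gamma e_\chi \to \Mat_{\chi(1)}(K_j)$.
    It is bijective, as its domain is simple of dimension $\chi(1)^2[K_j : K_k]$, and it maps $\OO_k\Gamma e_\chi$ into the $\OO_k$-order $\Mat_{\chi(1)}(\OO_j)$.
    A group algebra over a Dedekind domain in which the group order is a unit is a maximal order \cite[Theorem~41.1]{Reiner75}.
    So $\OO_k\Gamma e_\chi$ is a maximal order, and its image is all of $\Mat_{\chi(1)}(\OO_j)$.
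\end{proof}

For a finite $2$-group $\Gamma$ and $k \geq 2$, we define
\begin{equation*}
    f_k(\Gamma) = \sum_{\substack{\chi \in \Irr(\Gamma) \\ \QQ(\chi) \subseteq K_k}} T^{\log_2 \chi(1)} \in \ZZ[T].
\end{equation*}
The trivial character shows that $f_k(\Gamma) \neq 0$.
An irreducible character $\chi \times \eta$ of a direct product has values in $K_k$ if and only if both $\chi$ and $\eta$ do.
Hence
\begin{equation}\label{eq:multiplicative}
    f_k(\Gamma \times \Lambda) = f_k(\Gamma)f_k(\Lambda).
\end{equation}

\begin{lem}\label{lem:invariant}
    Let $S$ be a ring of height $k \geq 2$ and let $\Gamma$ and $\Lambda$ be finite $2$-groups.
    If $S\Gamma \cong S\Lambda$, then $f_k(\Gamma) = f_k(\Lambda)$.
\end{lem}
\begin{proof}
    We show that the coefficient of $T^d$ in $f_k(\Gamma)$ is the number of ideals of $S\Gamma$ with quotient algebra isomorphic to $\Mat_{2^d}(S)$.
    Regard $S$ as an $\OO_k$-algebra.
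    By Lemma~\ref{lem:components},
    \begin{equation*}
        S\Gamma \cong \prod_\chi \Mat_{\chi(1)}(S \otimes_{\OO_k} \OO_{j(\chi)}), \qquad K_{j(\chi)} = K_k(\chi).
    \end{equation*}
    Each character of degree $2^d$ with values in $K_k$ has a factor $\Mat_{2^d}(S)$ of its own, and the kernel of the projection onto it is an ideal of the required kind.

    Conversely, a surjection $S\Gamma \to \Mat_{2^d}(S)$ maps central elements to scalars.
    As $S$ is connected, it factors through the projection onto a single factor, say that of $\chi$.
    It then yields a ring homomorphism $\OO_{j(\chi)} \to S$, and the height of $S$ forces $j(\chi) = k$.
    A non-zero ideal of $\Mat_{\chi(1)}(S)$ contains a non-zero scalar, so the $S$-algebra surjection $\Mat_{\chi(1)}(S) \to \Mat_{2^d}(S)$ is bijective.
    Thus $\chi(1) = 2^d$ and the kernel is one of the ideals found above.
\end{proof}

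\section{Proof of main theorems}\label{sec:Proof}

In this section we compare two direct products that arise from one another by exchanging factors $G_{n, m, \ell}$ and $H_{n, m, \ell}$.
Factors common to both products can be collected in a single group, which leads to the following setting.

\begin{hyp}\label{hyp:common}
    We fix the following data.
    \begin{itemize}
        \item $\cA$ and $\cB$ are finite lists of triples $(n, m, \ell)$ with $n > m > \ell \geq 2$.
              Repetitions are allowed, the lists are not both empty, and no triple occurs in both.
        \item $P$ is a finite $2$-group, and
              \begin{equation*}
                  X = P \times \prod_{\tau \in \cA} G_\tau \times \prod_{\tau \in \cB} H_\tau, \qquad
                  Y = P \times \prod_{\tau \in \cA} H_\tau \times \prod_{\tau \in \cB} G_\tau.
              \end{equation*}
        \item For $k, \ell \geq 2$, the integer $\delta(k, \ell)$ is the number of entries of $\cA$ of the form $(n, m, \ell)$ with $m \leq k < n$, minus the number of such entries of $\cB$.
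        \item $N \geq 2$ is least such that $\delta(k, \ell) = 0$ for all $k \geq N$ and all $\ell$.
    \end{itemize}
\end{hyp}

Theorems~\ref{main:A} and~\ref{main:B} will be deduced from the next result, whose proof occupies most of the section.

\begin{thm}\label{thm:products}
    Under Hypothesis~\ref{hyp:common}, let $R$ be a commutative ring.
    Then $RX \cong RY$ if and only if $2R = 4R$ and $-1$ is a $2^{N - 1}$-th power in $R[i]$.
\end{thm}

We recall the structure of $G = G_{n, m, \ell}$ and $H = H_{n, m, \ell}$ from~\cite{MargolisSakurai25, MargolisSakuraiLift}.
Both groups are two-generated, of order $2^{n + m + \ell}$ and with abelianization $C_{2^n} \times C_{2^m}$.
The derived subgroup $G' = \langle z \rangle$ has order $2^\ell$, the generators $x$ and $y$ invert $z$, and $x^2$ and $y^2$ are central.
The same holds for $H$ with $a$, $b$ and $c$.
The centralizers of the derived subgroups are the abelian subgroups of index two
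\begin{equation}\label{eq:centralizer}
    \begin{aligned}
        C_G(G') &= \langle xy \rangle \times \langle y^2 \rangle \times \langle z \rangle \cong C_{2^n} \times C_{2^{m - 1}} \times C_{2^\ell}, \\
        C_H(H') &= \langle a^2 \rangle \times \langle a^{-1}b \rangle \times \langle c \rangle \cong C_{2^{n - 1}} \times C_{2^m} \times C_{2^\ell},
    \end{aligned}
\end{equation}
and the Frattini subgroups are
\begin{equation}\label{eq:Frattini}
    \begin{aligned}
        \Phi(G) &= \langle x^2 \rangle \times \langle y^2 \rangle \times \langle z \rangle \cong C_{2^{n - 1}} \times C_{2^{m - 1}} \times C_{2^\ell}, \\
        \Phi(H) &= \langle a^2 \rangle \times \langle a^{-2}b^2 \rangle \times \langle c \rangle \cong C_{2^{n - 1}} \times C_{2^{m - 1}} \times C_{2^\ell}.
    \end{aligned}
\end{equation}
The presentations also show that
\begin{equation}\label{eq:quotient}
    G/\langle x^{2^m} \rangle \cong H/\langle a^{2^m} \rangle.
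\end{equation}

We start with the condition $2R = 4R$, first for a single pair of groups.

\begin{lem}\label{lem:pair}
    Let $G$ and $H$ be as in Theorem~\ref{main:A} and let $R$ be a commutative ring.
    If $RG \cong RH$, then $2R = 4R$.
\end{lem}
\begin{proof}
    Set $S = R/4R$ and take a normalized isomorphism $\psi\colon SG \to SH$.
    We have to show that $2 = 0$ in $S$.

    Since $\ell \geq 2$ and $4S = 0$, Lemma~\ref{lem:module} shows that $V(SG)$ and $V(SH)$ are free $S$-modules of rank one.
    The algebras act on them through the homomorphisms
    \begin{equation*}
        \sigma_G\colon SG \to S, \quad x, y \mapsto -1, \qquad \sigma_H\colon SH \to S, \quad a, b \mapsto -1.
    \end{equation*}
    As $\psi_*$ is bijective, \eqref{eq:semilinear} gives $\sigma_H\psi = \sigma_G$.

    Let $\langle u \rangle$ be a cyclic group of order $2^n$, set $U = u - 1$ and define $\rho\colon SH \to S\langle u \rangle$ by $a, b \mapsto u$ and $c \mapsto 1$.
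    Since $\psi$ is normalized, we can write
    \begin{equation*}
        \rho\psi(y) = 1 + \sum_{0 < j < 2^n} \beta_j U^j \qquad (\beta_j \in S).
    \end{equation*}
    The map $\sigma_H$ is $\rho$ followed by $U \mapsto -2$.
    Hence $-1 = \sigma_H\psi(y) = 1 - 2\beta_1$, that is,
    \begin{equation}\label{eq:beta}
        2(1 - \beta_1) = 0.
    \end{equation}
    Now reduce modulo $2$.
    In the commutative ring $(S/2S)\langle u \rangle = (S/2S)[U]/(U^{2^n})$, the relation $y^{2^m} = 1$ yields
    \begin{equation*}
        \sum_{0 < j < 2^n} \beta_j^{2^m} U^{j2^m} = 0.
    \end{equation*}
    As $m < n$, the coefficient of $U^{2^m}$ must vanish, so $\beta_1^{2^m} \in 2S$.
    Thus $\beta_1$ is nilpotent and $1 - \beta_1$ is a unit.
    It follows from~\eqref{eq:beta} that $2 = 0$ in $S$.
\end{proof}

\begin{lem}\label{lem:char4}
    Under Hypothesis~\ref{hyp:common}, let $R$ be a commutative ring.
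    If $RX \cong RY$, then $2R = 4R$.
\end{lem}
\begin{proof}
    Suppose that $2 \neq 0$ in $R/4R$.
    Localizing $R/4R$ at a maximal ideal containing the annihilator of $2$, we obtain a local ring $S$ of characteristic~$4$ with $SX \cong SY$.
    Its residue field $F$ has characteristic~$2$.
    By symmetry, we may assume that $\cA$ contains a triple $\tau$.
    Proposition~\ref{prop:cancel} shows that $SG_\tau \cong S\Lambda$, where $\Lambda = H_{\tau'}$ with $\tau' \in \cA$ or $\Lambda = G_{\tau'}$ with $\tau' \in \cB$.

    The triple $(n, m, \ell)$ can be recovered from either of the algebras $FG_{n, m, \ell}$ and $FH_{n, m, \ell}$.
    Indeed, the dimension is $2^{n + m + \ell}$, the largest commutative quotient $F[C_{2^n} \times C_{2^m}]$ has dimension $2^{n + m}$, and if $J$ is the radical of this quotient, then the group $1 + J$ has exponent $2^n$.
    Hence $\tau' = \tau$.
    As $\tau$ does not occur in $\cB$, we have $SG_\tau \cong SH_\tau$, contrary to Lemma~\ref{lem:pair}.
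\end{proof}

We turn to the rings in which $2$ is a unit.
The point of the following computation is that the fraction in it involves neither $n$, $m$ nor $k$.

\begin{lem}\label{lem:ratio}
    Let $G$ and $H$ be as in Theorem~\ref{main:A} and let $k \geq 2$.
    Then
    \begin{equation*}
        \frac{f_k(G)}{f_k(H)} =
        \begin{dcases}
            \frac{2 + 2^{\ell - 1}T}{2 + (2^\ell - 1)T} & \text{if $m \leq k < n$}, \\
            1 & \text{otherwise}.
        \end{dcases}
    \end{equation*}
\end{lem}
\begin{proof}
    Let $\Gamma$ be $G$ or $H$.
    In this proof we call its generators $x$, $y$ and $z$ in both cases.

    Suppose first that $k < m$.
    If $\chi \in \Irr(\Gamma)$ has values in $K_k$, then the central element $x^2$ acts as a scalar in $K_k$, whose order divides $2^k$.
    So $x^{2^m}$ lies in the kernel of $\chi$, and $f_k(G) = f_k(H)$ by~\eqref{eq:quotient}.

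    Now let $k \geq m$ and set $s = \min(k, n)$ and $t = \min(k, n - 1)$.
    Exactly $2^{s + m}$ linear characters of $\Gamma$ have values in $K_k$.
    To count the other characters, let $M = C_\Gamma(\Gamma') = \Phi(\Gamma) \cup xy\Phi(\Gamma)$.
    Conjugation by $x$ fixes $x^2$ and $y^2$, inverts $z$ and sends $xy$ to $xyz$.
    So $\lambda \in \Irr(M)$ equals its conjugate $\lambda^x$ if and only if $\lambda(z) = 1$.
    Since $M$ is abelian of index two, the non-linear irreducible characters of $\Gamma$ are the induced characters $\lambda^\Gamma$ with $\lambda(z) \neq 1$.
    They have degree two, and $\lambda^\Gamma$ determines the pair $\{\lambda, \lambda^x\}$.

    \case{Characters with $\lambda(z) = -1$}
    Here $\lambda^x$ agrees with $\lambda$ on $\Phi(\Gamma)$ and with $-\lambda$ on $xy\Phi(\Gamma)$.
    So $\lambda^\Gamma$ equals $2\lambda$ on $\Phi(\Gamma)$ and vanishes elsewhere.
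    These characters therefore correspond bijectively to the linear characters of $\Phi(\Gamma)$ with $z \mapsto -1$, and the correspondence preserves fields of values.
    By~\eqref{eq:Frattini}, exactly $2^{t + m - 1}$ of them have values in $K_k$.

    \case{Characters with $\lambda(z) \neq \pm 1$}
    As $k > \ell$, a Galois automorphism over $K_k$ fixes $\lambda(z)$.
    Since $\lambda^x(z) = \lambda(z)^{-1} \neq \lambda(z)$, it cannot send $\lambda$ to $\lambda^x$.
    Hence $\lambda^\Gamma$ has values in $K_k$ if and only if $\lambda$ does.
    There are $2^\ell - 2$ choices for $\lambda(z)$, and each induced character arises twice.
    By~\eqref{eq:centralizer}, we obtain $(2^{\ell - 1} - 1)2^{s + m - 1}$ characters for $G$ and $(2^{\ell - 1} - 1)2^{t + m}$ characters for $H$.

    \smallskip
    Altogether,
    \begin{align*}
        f_k(G) &= 2^{s + m} + \bigl(2^{t + m - 1} + (2^{\ell - 1} - 1)2^{s + m - 1}\bigr)T, \\
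        f_k(H) &= 2^{s + m} + \bigl(2^{t + m - 1} + (2^{\ell - 1} - 1)2^{t + m}\bigr)T.
    \end{align*}
    If $k \geq n$, then $s = t + 1$ and the polynomials are equal.
    If $k < n$, then $s = t = k$ and they are $2^{k + m - 1}(2 + 2^{\ell - 1}T)$ and $2^{k + m - 1}(2 + (2^\ell - 1)T)$.
\end{proof}

\begin{lem}\label{lem:delta}
    Under Hypothesis~\ref{hyp:common}, let $k \geq 2$.
    Then $f_k(X) = f_k(Y)$ if and only if $\delta(k, \ell) = 0$ for all $\ell$.
\end{lem}
\begin{proof}
    By~\eqref{eq:multiplicative} and Lemma~\ref{lem:ratio},
    \begin{equation*}
        \frac{f_k(X)}{f_k(Y)} = \prod_{\ell \geq 2} \left(\frac{2 + 2^{\ell - 1}T}{2 + (2^\ell - 1)T}\right)^{\delta(k, \ell)}.
    \end{equation*}
    The linear polynomials that appear have the same constant term and pairwise distinct leading coefficients.
    So the assertion follows from unique factorization in $\QQ[T]$.
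\end{proof}

\begin{lem}\label{lem:unit}
    Under Hypothesis~\ref{hyp:common}, let $R$ be a commutative ring in which $2$ is a unit.
    Then $RX \cong RY$ if and only if $R[i]$ contains a primitive $2^N$-th root.
\end{lem}
\begin{proof}
    Suppose that $RX \cong RY$ and that $R[i]$ contains no such root.
    Both properties pass to the subring of $R$ generated by $1/2$ and the entries of the matrices of an isomorphism and its inverse with respect to the group bases.
    So we may assume that $R$ is noetherian.
    By Lemma~\ref{lem:roots}(2), $N \geq 3$ and there is an $R$-algebra of height $N - 1$.
    Then $f_{N - 1}(X) = f_{N - 1}(Y)$ by Lemma~\ref{lem:invariant}, and Lemma~\ref{lem:delta} contradicts the minimality of $N$.

    For the converse, let $Z_X$ be the central subgroup of $X$ generated by the elements $x^{2^m}$ or $a^{2^m}$ of the factors indexed by $\cA$ and $\cB$, each with its own value of $m$.
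    Define $Z_Y$ in the same way.
    By~\eqref{eq:quotient}, $X/Z_X$ and $Y/Z_Y$ are isomorphic to the same group $Q$.
    If $Z_X$ is not contained in the kernel of $\chi \in \Irr(X)$, then one of the central elements $x^2$ or $a^2$ acts as a root of unity of order at least $2^m$, and so $\sqrt{-1} \in \QQ(\chi)$.
    Thus Lemma~\ref{lem:components} with $k = 1$ gives
    \begin{equation}\label{eq:decomposition}
        \OO_1 X \cong \OO_1 Q \times \prod_{d \geq 0} \prod_{j \geq 2} \Mat_{2^d}(\OO_j)^{\mu_X(j, d)}
    \end{equation}
    for some non-negative integers $\mu_X(j, d)$, almost all zero.
    The same holds for $Y$.

    A factor $\Mat_{2^d}(\OO_j)$ accounts for $2^{j - 1}$ irreducible characters of degree $2^d$ with field of values $K_j$.
    Hence, for $k \geq 2$,
    \begin{equation*}
        f_k(X) = f_k(Q) + \sum_{d \geq 0} \sum_{j = 2}^k 2^{j - 1}\mu_X(j, d)T^d,
    \end{equation*}
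    and likewise for $Y$.
    By Lemma~\ref{lem:delta}, $f_k(X) = f_k(Y)$ for all $k \geq N$.
    Taking $k = N$ and then successive differences, we obtain for every $d$
    \begin{align*}
        \nu(d) \coloneqq \sum_{j = 2}^N 2^{j - 2}\mu_X(j, d) &= \sum_{j = 2}^N 2^{j - 2}\mu_Y(j, d), \\
        \mu_X(j, d) &= \mu_Y(j, d) \qquad (j > N).
    \end{align*}
    Now assume that $R[i]$ contains a primitive $2^N$-th root and tensor~\eqref{eq:decomposition} with $R$.
    By Lemma~\ref{lem:roots}(1), both $RX$ and $RY$ are isomorphic to
    \begin{equation*}
        RQ \times \prod_{d \geq 0} \biggl(\Mat_{2^d}(R[i])^{\nu(d)} \times \prod_{j > N} \Mat_{2^d}(R \otimes_\ZZ \OO_j)^{\mu_X(j, d)}\biggr).
        \qedhere
    \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
    By Lemma~\ref{lem:char4}, we may assume that $2R = 4R$, say $2 = 4\alpha$.
    Then $e = 2\alpha$ is an idempotent with $2(1 - e) = 0$.
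    So $R = R_0 \times R_1$, where $2 = 0$ in $R_0 = R(1 - e)$ and $2$ is a unit in $R_1 = Re$.
    We have $RX \cong RY$ if and only if this holds over both $R_0$ and $R_1$, and the same is true of the condition that $-1$ be a $2^{N - 1}$-th power in $R[i]$.

    Both conditions hold for $R_0$.
    Indeed, $-1 = 1$ in $R_0[i]$.
    Moreover, \cite[Theorem~3.1]{MargolisSakurai25} states that $\FF_2 G_{n, m, \ell} \cong \FF_2 H_{n, m, \ell}$ for $n > m > \ell \geq 2$, an isomorphism being given by $x \mapsto a$ and $y \mapsto a + b + 1$.
    Taking tensor products and extending scalars gives $R_0X \cong R_0Y$.
    For $R_1$, the two conditions are equivalent by Lemma~\ref{lem:unit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
    Let $\cA$ consist of $r$ copies of $(n, m, \ell)$ and let $\cB$ be empty.
    Then $\delta(k, \ell) = r$ for $m \leq k < n$, and all other values of $\delta$ are zero.
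    So $N = n$ and Theorem~\ref{thm:products} applies.
    The first assertion is the case $r = 1$, $P = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
    Let $\cA$ consist of $(n_1, n_2, \ell)$ and $(n_2, n_3, \ell)$, let $\cB$ consist of $(n_1, n_3, \ell)$ and let $P = 1$.
    The interval $[n_3, n_1)$ is the disjoint union of $[n_3, n_2)$ and $[n_2, n_1)$.
    Hence $\delta$ vanishes identically and $N = 2$.
    Since $-1 = i^2$ in $R[i]$, Theorem~\ref{thm:products} shows that $RX \cong RY$ if and only if $2R = 4R$.
    Every field satisfies this condition.
    The ring $\ZZ$ does not, and so $X \not\cong Y$.
\end{proof}

\section{Local rings and fields}\label{sec:Special}

For the coefficient rings most often met in representation theory, Theorem~\ref{main:A} takes the following form.

\begin{cor}\label{cor:special}
    Let $G$ and $H$ be as in Theorem~\ref{main:A}.
    \begin{enumerate}
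        \item If $R$ is a commutative local ring with residue field of characteristic~$2$, then $RG \cong RH$ if and only if $R$ has characteristic~$2$.
        \item If $F$ is a field of characteristic different from~$2$, then $FG \cong FH$ if and only if $F(\sqrt{-1})$ contains an element of multiplicative order $2^n$.
              In particular, $\RR G \cong \RR H$.
        \item If $q$ is a power of an odd prime, then $\FF_q G \cong \FF_q H$ if and only if $q \equiv 1 \pmod{2^n}$ or $q \equiv -1 \pmod{2^{n - 1}}$.
    \end{enumerate}
\end{cor}
\begin{proof}
    In~(1), an equation $2 = 4\alpha$ forces $2 = 0$ because $1 - 2\alpha$ is a unit.
    In~(2), the ring $F[i]$ is $F \times F$ if $-1$ is a square in $F$, and it is the field $F(\sqrt{-1})$ otherwise.
    For $F = \FF_q$, the condition in~(2) reads $2^n \mid q - 1$ if $q \equiv 1 \pmod 4$ and $2^n \mid q^2 - 1$ if $q \equiv 3 \pmod 4$, which gives~(3).
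\end{proof}

For instance, let $\OO$ be the ring of integers of a finite extension of $\QQ_2$, with prime element $\pi$ and ramification index $e$.
Then $G$ and $H$ have isomorphic group algebras over $\OO/\pi^k\OO$ exactly when $k \leq e$.
The unramified case $e = 1$ is the one covered by~\cite{MargolisSakuraiLift}.

Together with the classification in~\cite{MargolisSakurai25}, Theorem~\ref{main:A} also shows that $G$ and $H$ are determined among all finite groups by their group algebras over any ring of characteristic~$4$.

\begin{cor}\label{cor:dihedral}
    Let $R$ be a commutative ring with $2R \neq 4R$.
    Let $\Gamma$ be a two-generated finite $2$-group whose central quotient is a non-abelian dihedral group, and let $\Lambda$ be a finite group.
    If $R\Gamma \cong R\Lambda$, then $\Gamma \cong \Lambda$.
\end{cor}
\begin{proof}
    As $2$ is not a unit, $R$ maps onto a field $F$ of characteristic~$2$.
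    Then $F\Gamma \cong F\Lambda$, and in particular $|\Gamma| = |\Lambda|$.
    By the main theorem of~\cite{MargolisSakurai25}, this implies that either $\Gamma \cong \Lambda$, or the two groups are isomorphic to $G_{n, m, \ell}$ and $H_{n, m, \ell}$ for some $n > m > \ell \geq 2$.
    Theorem~\ref{main:A} excludes the second possibility.
\end{proof}

Theorem~\ref{main:B} says nothing about odd primes, where an analogue would in particular be a counterexample of odd order to the Modular Isomorphism Problem.
For $p = 2$, every pair of groups in Theorem~\ref{thm:products} is separated by every ring of characteristic~$4$.
So a positive answer to the following question would require a different construction.

\begin{prob}
    Do there exist a commutative ring $R$ of characteristic~$4$ and finite $2$-groups $\Gamma \not\cong \Lambda$ with $R\Gamma \cong R\Lambda$?
\end{prob}

\end{document}
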